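\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\title{Combs of rubber maps and the relative Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\oC}{\overline{C}\vphantom{C}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\vir}{\mathrm{vir}}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{construction}{Construction}

\begin{document}

\begin{abstract}
Marcus and Wise showed that, over curves of compact type, the virtual class of rubber maps pushes forward to the intersection of the Abel section of the Jacobian with the zero section. We prove this by a moving argument. Attaching enough rational tails to the source removes the excess dimension, after which both cycles are the closure of a Hurwitz space.
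\end{abstract}

\maketitle

\section{Introduction}

Let $M=M_n$ be the stack of stable $n$-marked curves of genus $g$ and compact type, with $2g-2+n>0$, and let $\bx=(x_1,\dots,x_n)$ be any vector of integers of sum zero. Let $R$ be the stack of stable maps from compact type curves to an unparameterized, or ``rubber'', rational curve, with zeros and poles prescribed by $\bx$. It carries the virtual class of Li and Graber--Vakil \cite{Li1,Li2,GV}. We work over $\mathbf C$, and Chow groups have rational coefficients.

There are two ways to obtain a double ramification cycle from these data. One is to push $[R]^{\vir}$ forward along the map $\Pi:R\to M$ that stabilizes the source. The other is to intersect the Abel section $\sigma$ of the universal Jacobian $J\to M$ with the zero section. This gives a closed substack $D\subset M$ and a refined intersection class $\DR$ on $D$. Cavalieri, Marcus, and Wise compared the two cycles for curves with rational tails \cite{CMW}, and Marcus and Wise did so for compact type \cite{MW1}. We give a new proof of the latter result:

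\begin{theorem}
The image of $\Pi$ is contained in $D$, and
\begin{equation*}
\Pi_\ast[R]^{\vir}=\DR
\end{equation*}
in $A_{2g-3+n}(D)$, hence also in $A_{2g-3+n}(M)$.
\end{theorem}

The proof in \cite{MW1} places $R$ inside a stack of maps to expansions of $[\bP^1/\mathbf G_m]$. It takes from \cite{CMW} that this stack is birational to $M$, and that $[R]^{\vir}$ is the Gysin pullback to it of the zero section of $J$. It then applies Costello's pushforward formula \cite{Cos}, whose hypotheses were later corrected in \cite{HW}. The subsequent comparisons \cite{MW2,Hol,BHPSS} reach all stable curves, using logarithmic geometry to construct the auxiliary birational model. The equality on $M$ can also be read off from the formulas for the two sides in \cite{JPPZ} and \cite{Hai,GZ}.

Our argument is confined to compact type, but it needs no birational model, pushforward formula, or localization, and it never compares an obstruction theory with the Jacobian. Where the boundary of $D$ has dimension less than $2g-3+n$, the theorem can be checked on smooth curves, and there it is classical. Any curve can be brought into this situation by attaching many rational tails, each with two markings of weights $1$ and $-1$. On a rubber map this just glues copies of the target to the source, so it respects both cycles. Finally, no cycle class is lost in the process, as we see by putting the tails at the zeros of a pluricanonical form.

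Attaching rational teeth to remove obstructions is the comb technique of \cite{KMM,GHS}. Recovering a virtual class from a fundamental class in higher degree is an idea used for Quot schemes by Bertram \cite{Ber} and Marian--Oprea \cite{MO}. The compatibility we need is a special case of the familiar forgetting and splitting properties of virtual classes (see \cite{Beh}, and \cite{Bur} for their use with the double ramification cycle). We prove it directly. This is easy because our teeth stay away from the nodes and markings, so the target never has to expand further.

\section{Rubber maps}

This section recalls the two cycles and the facts we use about the construction of the virtual class. Curves are connected and of compact type. The \emph{special points} of a curve are its nodes and markings.

\subsection{Weights and the Abel section}

Let $\Gamma$ be a component of a prestable curve $(C,p_1,\dots,p_n)$. Give a marking $p_i\in\Gamma$ the weight $x_i$, and give a node on $\Gamma$ the total weight of the markings that it separates from $\Gamma$. This defines a divisor $w_\Gamma$ of degree zero on $\Gamma$, and the two branches of a node have opposite weights. Because the dual graph is a tree, these two properties determine the weights of the nodes.

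The Abel section is the twist of $\cO_C(\sum x_ip_i)$ by boundary divisors of the universal curve that has degree zero on every component. A twist contributes opposite multiplicities at the two branches of a node, so $\sigma(C)|_\Gamma=\cO_\Gamma(w_\Gamma)$. Therefore
\begin{equation}\label{eqn:support}
C\in D\quad\Longleftrightarrow\quad w_\Gamma\text{ is principal for every component $\Gamma$ of $C$.}
\end{equation}

\subsection{Stability}

A rubber target is a chain $T$ of rational curves with markings $0$ and $\infty$ at its ends. A rubber map is a morphism $f:C\to T$ such that $f^\ast 0$ and $f^\ast\infty$ are the positive and negative parts of $\sum x_ip_i$, and such that $f$ is predeformable. The last condition says that only nodes of $C$ map to nodes of $T$, and that near them $f$ has the form $(u,v)\mapsto(\alpha u^m,\beta v^m)$ with $\alpha,\beta$ units. The map is stable if its automorphism group, including scalings of the components of $T$, is finite. Stable rubber maps form the Deligne--Mumford stack $R$, which is proper over $M$ \cite{Li1,GV}.

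Call a component of $C$ a \emph{cylinder} if it is rational and has exactly two special points, both of nonzero weight.

\begin{lemma}\label{lem:maps}
Let $f:C\to T$ be a rubber map.
\begin{enumerate}[label=(\roman*)]
\item On each component $\Gamma$, the map $f$ is a rational function with divisor $w_\Gamma$.
\item The map is stable if and only if every unstable component of $C$ is a cylinder and every component of $T$ receives a stable component of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisors of the functions $f|_\Gamma$ have degree zero, have multiplicity $x_i$ at $p_i$, and have opposite multiplicities at the branches of each node. This gives (i).

An unstable component that is not a cylinder is contracted, by (i), and so contributes infinitely many automorphisms. The same is true of a component of $T$ that receives only cylinders, since its scalings lift. If neither occurs, the identity component of the automorphism group acts trivially on the stable components, hence on $T$, hence on the cylinders.
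\end{proof}

By (i) and \eqref{eqn:support}, the image of $\Pi$ lies in $D$. Chow groups ignore nilpotents, so we may define
\begin{equation*}
\delta=\Pi_\ast[R]^{\vir}-\DR\in A_{2g-3+n}(D).
\end{equation*}

\subsection{The virtual class}\label{sec:vfc}

Let $\fM$ be the open substack of prestable curves whose unstable components are all cylinders. Stabilization $\fM\to M$ is flat \cite{Beh}, and it alters a curve only over special points of nonzero weight. Let $\fT$ be the stack of rubber targets. Then $\fS=\fM\times\fT$ is smooth, and $R$ maps to it.

We use Li's obstruction theory \cite{Li2} in the form given in \cite[Sections~2.8 and~2.9]{GV}. Write $\Theta$ for the sheaf of vector fields on $T$ vanishing at the special points, and $f^\dagger\Theta$ for $f^\ast\Theta$ modulo torsion.
\begin{enumerate}[label=\textbf{V\arabic*}]
\item The class $[R]^{\vir}$ is defined by a perfect relative obstruction theory $F\to L_{R/\fS}$, and the virtual dimension is $2g-3+n$.
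\item\label{V:groups} At a point $f$ we have $H^0(F^\vee|_f)=H^0(C,f^\dagger\Theta)$ and an exact sequence
\begin{equation*}
0\to H^1(C,f^\dagger\Theta)\to H^1(F^\vee|_f)\to\bigoplus_y K_{f(y)}\to0.
\end{equation*}
Here $y$ runs over the nodes of $C$ above nodes of $T$, and $K_{f(y)}$ is the one-dimensional deformation space of the node $f(y)$.
\item\label{V:local} The complex $F^\vee$ and the obstruction cocycles are obtained by a \v Cech construction from local deformations of $f$ on \'etale charts of $C$. Away from the preimage of the special points of $T$, this is the usual construction for maps to a smooth target, with coefficients in $f^\ast\Theta$.
\end{enumerate}
We write $F_f$ for the complex attached to a family $f$.

\begin{lemma}\label{lem:natural}
Let $f:C\to T$ and $fh:\widetilde C\to T$ be families of stable rubber maps, possibly with different markings and weights. Suppose $h:\widetilde C\to C$ is an open immersion near the special points of $\widetilde C$ of nonzero weight. Then pullback by $h$ defines a morphism $F_f^\vee\to F_{fh}^\vee$ that induces the evident maps in~\ref{V:groups}. It is compatible with obstructions and extensions over any infinitesimal deformation of $T$ and $h$.
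\end{lemma}

\begin{proof}
In~\ref{V:local}, choose charts on $\widetilde C$ that refine the preimages of the charts on $C$. Near the special points of nonzero weight the two constructions are identical, and elsewhere we pull back sections of $f^\ast\Theta$. This is a map of \v Cech complexes. Composing local extensions of $f$ with the deformation of $h$ gives local extensions of $fh$, so one obstruction cocycle is carried to the other.
\end{proof}

We also need two general facts about a perfect obstruction theory $F$ on a stack $Y$ relative to a smooth base. First, its virtual class commutes with base change along a flat morphism or a regular local immersion of smooth bases \cite[Proposition~7.2]{BF}. Second, if the base is a product $\fA\times\fB$ of smooth stacks, then the homotopy fiber product
\begin{equation}\label{eqn:induced}
F\times_{L_{Y/\fA\times\fB}}L_{Y/\fA}
\end{equation}
is a perfect obstruction theory relative to $\fA$. It has the same virtual class as $F$, since both induce the same absolute obstruction theory (see \cite[Appendix~B]{GP}).

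\section{Combs}

Here we attach teeth to a curve, check that this respects $\delta$, and show that $\delta$ can be recovered afterwards.

\subsection{Attaching teeth}

\begin{construction}
For $N\geq1$, write a point of $M_{n+N}$ as a curve $\oC^+$ with markings $p_1,\dots,p_n,r_1,\dots,r_N$. Let $\oC^+\to\oC$ be the contraction obtained by forgetting the $r_j$. Define an open substack $U\subset M_{n+N}$ by the conditions
\begin{enumerate}[label=\textbf{U\arabic*}]
\item\label{U:avoid} no $r_j$ maps to a special point of $\oC$, and
\item\label{U:many} every component of $\oC^+$ of positive genus carries more than $g$ of the $r_j$.
\end{enumerate}
Let $\pi:U\to M$ be the forgetful map, which is flat. At each $r_j$, attach a \emph{tooth}: a smooth rational curve with two markings, of weights $1$ and $-1$. This defines a regular immersion of codimension $N$,
\begin{equation*}
\iota:U\to M'=M_{n+2N}.
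\end{equation*}
\end{construction}

Primes will denote the objects associated with the weights $\bx'=(\bx,1,-1,\dots,1,-1)$. A subscript $U$ denotes base change, along $\pi$ for unprimed objects and along $\iota$ for primed ones. Let $\fE$ be the stack $\fM$ for genus zero and weights $(1,-1,0)$.

\subsection{The cartesian diagram}

\begin{lemma}\label{lem:cartesian}
There are compatible isomorphisms $\fS'_U\simeq\fS_U\times\fE^N$ and $R'_U\simeq R_U$. In particular, there is a diagram of cartesian squares
\begin{equation*}\xymatrix{
R\ar[d]_{\Pi} & R_U\ar[l]\ar[r]\ar[d] & R'\ar[d]^{\Pi'}\\
M & U\ar[l]_{\pi}\ar[r]^{\iota} & M'.
}\end{equation*}
\end{lemma}

\begin{proof}
We work with families over an arbitrary base. An object of $\fM_U$ is a pair of contractions $C\to\oC\leftarrow\oC^+$. By~\ref{U:avoid}, they modify $\oC$ over disjoint closed subsets. They therefore glue to a prestable curve $C^+=C\times_{\oC}\oC^+$, and $C$ is recovered from $C^+$ by a contraction $\rho:C^+\to C$ of rational trees to nonspecial points.

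In an object $C'$ of $\fM'_U$, the nodes attaching the teeth have weight zero, so $C'$ agrees with its stabilization near them. Cutting along these nodes gives
\begin{equation*}
C'=C^+\cup E_1\cup\dots\cup E_N,
\end{equation*}
with $C^+$ as above and $E_j$ in $\fE$. This is the first isomorphism.

Given $f:C\to T$, put $f^+=f\rho$. The section $f^+(r_j)$ avoids the special points of $T$, by~\ref{U:avoid}. Take $E_j=T$, glued to $C^+$ by identifying $f^+(r_j)$ with $r_j$, and extend $f^+$ by the identity on each $E_j$. This gives a rubber map $f':C'\to T$.

Conversely, let $f'$ be an object of $R'_U$, and apply Lemma~\ref{lem:maps}(i). Each fiber of $E_j$ is a chain running from a point over $0$ to a point over $\infty$, and each of its components maps with degree one. Thus $E_j\to T$ is an isomorphism on fibers, hence an isomorphism. The trees contracted by $\rho$ have all weights zero, so $f'$ contracts them. Since $\rho_\ast\cO_{C^+}=\cO_C$, the map $f'|_{C^+}$ descends to a rubber map $f:C\to T$.

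These constructions are mutually inverse. They preserve stability by Lemma~\ref{lem:maps}(ii), because each additional stable component of $C'$ maps to the same component of $T$ as the stable component of $C$ over which it is attached.
\end{proof}

\begin{proposition}\label{prop:comb}
We have $D'_U=D_U$, and $\iota^!\delta'=\pi^\ast\delta$ in $A_\ast(D_U)$.
\end{proposition}

\begin{proof}
Rational trees do not change the Jacobian, so $J'_U=J_U$. The new special points on the components of $\oC$ have weight zero. The two Abel sections therefore agree at every point of the reduced stack $U$, and so are equal. Hence $D'_U=D_U$, and $\iota^!\DR'=\pi^\ast\DR$ by commutativity of Gysin maps.

Both pullbacks commute with proper pushforward, so it remains to prove that $\iota^![R']^{\vir}=\pi^\ast[R]^{\vir}$ on $Y=R_U$. By base change, the right side is defined by $F_f$ relative to $\fS_U$, and the left side by $F_{f'}$ relative to $\fS_U\times\fE^N$. Let $G$ be the theory relative to $\fS_U$ that $F_{f'}$ induces as in~\eqref{eqn:induced}. We show that $F_f\simeq G$.

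Lemma~\ref{lem:natural}, applied to $C\leftarrow C^+\subset C'$, gives morphisms
\begin{equation*}
F_f^\vee\longrightarrow F_{f^+}^\vee\longleftarrow F_{f'}^\vee.
\end{equation*}
We examine them at a point of $Y$ using~\ref{V:groups}. The first is an isomorphism, because $\rho$ only contracts rational trees to nonspecial points, where $f^\dagger\Theta$ is locally free. The second is surjective on $H^1$. Indeed, on the terms $K_{f(y)}$ it is a projection, and on the remaining term it is $H^1$ of a surjection of sheaves on a curve.

Dualizing, we get a morphism $F_f\to F_{f'}$ over $L_{Y/\fS_U}\to L_{Y/\fS_U\times\fE^N}$. It lifts to a morphism $F_f\to G$ of obstruction theories for $Y/\fS_U$. At each point, $G^\vee\to F_f^\vee$ is bijective on $H^0$, since both sides give the relative tangent space. It is surjective on $H^1$, since $F_{f'}^\vee\to F_f^\vee$ factors through it. Both theories have virtual dimension $2g-3+n+N$, so it is bijective on $H^1$ too. Thus $F_f\to G$ is an isomorphism.
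\end{proof}

\subsection{Placing the teeth}

The next statement involves only stable curves.

\begin{proposition}\label{prop:injective}
For a suitable $N$, the map $\pi^\ast:A_\ast(D)\to A_\ast(D_U)$ is injective.
\end{proposition}

\begin{proof}
By Chow's lemma \cite[Theorem~4.12]{DM}, there is a proper, generically finite surjection $B_0\to M$ from an integral quasi-projective variety. By Jouanolou's lemma \cite[Lemme~1.5]{Jou}, there is a torsor $B\to B_0$ under a vector bundle with $B$ affine. Let $C\to B$ be the induced stable curve, and let $Z\subset C$ be the union of the markings and the relative singular subscheme. Fix an even integer $d>2(3g+n+\dim B)$, and put
\begin{equation*}
H=\omega_{C/B}\bigl(\textstyle\sum p_i\bigr)^{\otimes d},\qquad N=d(2g-2+n).
\end{equation*}
Since $d$ is even, the $d$-th power of the residue trivializes $H|_Z$. We claim that $H$ has a section that equals $1$ on $Z$ and has more than $g$ simple zeros on every component of every fiber.

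A component $\Gamma$ of a fiber $C_b$ has $k\leq g+n$ special points, and $H$ has degree $e\geq d$ on it. Hence $H^1(\Gamma,H|_\Gamma(-Z))=0$. It follows that $H^1(C_b,H)=0$ and that $H^0(C_b,H)\to H^0(Z_b,H)$ is onto. As $B$ is affine, base change and Nakayama's lemma show that $H^0(C,H)\to H^0(Z,H)$ is onto. Choose a lift $s_0$ of $1$ and generators $s_1,\dots,s_m$ of the kernel as an $\cO(B)$-module. For $a\in\bA^m$ put $s_a=s_0+\sum a_is_i$. By right exactness of restriction to $b$, the map $a\mapsto s_a|_\Gamma$ is a surjection onto the affine space of sections of $H|_\Gamma$ that equal $1$ at the special points. That space has dimension at least $e-k+1-g$.

A nonzero section on $\Gamma$ with at most $g$ simple zeros has at most $g+e/2$ distinct zeros, and its divisor determines it up to a scalar. Such sections thus depend on at most $g+e/2+1$ parameters. The values of $a$ that fail on $\Gamma$ therefore have codimension at least
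\begin{equation*}
e/2-2g-k\;\geq\;d/2-3g-n\;>\;\dim B.
\end{equation*}
So the failing pairs $(b,a)$ form a constructible set of dimension less than $m$, and a general $s_a$ proves the claim.

The divisor $\Delta$ of this section is finite and flat of degree $N$ over $B$, and it misses $Z$. The orderings of the points of $\Delta$, counted with multiplicity, form a closed subset of the $N$-th fiber power of $C$ over $B$. Consider its preimage in $B\times_MM_{n+N}$, which is proper and surjective over that fiber power. The preimage is then proper and surjective over $B$. Its points satisfy~\ref{U:avoid} because $\Delta$ misses $Z$. They satisfy~\ref{U:many} because a simple zero is the image of just one $r_j$, so that no rational tree lies over it. Choosing an integral closed subscheme $S$ of the preimage that is generically finite and surjective over $B$, we obtain
\begin{equation*}\xymatrix{
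S\ar[rr]\ar[d] && U\ar[d]^{\pi}\\
B\ar[r] & B_0\ar[r] & M.
}\end{equation*}

Now let $\alpha\in A_\ast(D)$ with $\pi^\ast\alpha=0$. Since $M$ is smooth, every variety $X$ over $M$ has a refined product $\alpha\cdot[X]\in A_\ast(D\times_MX)$, compatible with flat pullback and proper pushforward (\cite[Chapter~8]{Ful}, \cite{Vis}). The product $\alpha\cdot[S]$ can be computed on $U$ from $\pi^\ast\alpha$, so it vanishes. Pushing forward and dividing by the degree gives $\alpha\cdot[B]=0$. Pullback along a torsor under a vector bundle is injective on Chow groups, by the projective bundle formula, since the torsor is the complement of a hyperplane in a projective bundle. Hence $\alpha\cdot[B_0]=0$, and pushing forward once more gives $\alpha=0$.
\end{proof}

\section{Proof of the main theorem}

It remains to find an open substack of $M'$ that contains the combs and on which $\delta'$ vanishes. A dimension count provides one.

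\subsection{Curves without excess}

Assume in this subsection that $\bx\neq0$; we will apply it to $\bx'$.

\begin{lemma}\label{lem:smooth}
Over the locus of smooth curves, $D$ is smooth of codimension $g$ and $\delta$ vanishes.
\end{lemma}

\begin{proof}
If the stabilized source of a stable rubber map is smooth, then $T=\bP^1$ by Lemma~\ref{lem:maps}(ii). There are then no cylinders, so the source is smooth. A family of such maps amounts to an isomorphism between $\cO_C(\sum x_ip_i)$ and a line bundle pulled back from the base. Thus $\Pi$ identifies $R$ with $D$ over smooth curves.

Deformations of the marked curve together with its map to $\bP^1$ are governed by the complex $d\log f:T_C(-\sum p_i)\to\cO_C$. Since $f$ is nonconstant, this map is injective, with cokernel of length $2g-2+n$. The deformations are therefore unobstructed and have $2g-2+n$ parameters, one of which is scaling. So $R$ and $D$ are smooth of the expected dimension here, and both $[R]^{\vir}$ and $\DR$ are the fundamental class.
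\end{proof}

Call a stable curve \emph{good} if each connected subcurve of positive genus that has no marking of nonzero weight meets the rest of the curve in more than $g$ nodes. This depends only on the dual graph, and its failure persists under specialization. Good curves therefore form an open substack $W\subset M$, which contains the smooth curves.

\begin{proposition}\label{prop:good}
The restriction of $\delta$ to $D\cap W$ is zero.
\end{proposition}

\begin{proof}
Consider a boundary stratum of $W$. If some component of positive genus has no marking of nonzero weight, then the curve has more than $g$ nodes, and the stratum itself has codimension greater than $g$. Otherwise $w_\Gamma\neq0$ for every component $\Gamma$ of positive genus. The stratum is a finite quotient of the product of the moduli spaces of its smooth pointed components. By \eqref{eqn:support} and Lemma~\ref{lem:smooth}, applied to each factor of positive genus, $D$ has codimension $\sum g(\Gamma)=g$ in the stratum.

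In both cases the singular curves in $D\cap W$ have codimension greater than $g$ in $M$, that is, dimension less than $2g-3+n$. By excision, $A_{2g-3+n}(D\cap W)$ restricts injectively to the locus of smooth curves, where $\delta$ vanishes by Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{Comparison of the cycles}

Let $\bx$ be arbitrary, and choose $N$ as in Proposition~\ref{prop:injective}. Every curve in $\iota(U)$ is good for $\bx'$. Indeed, a subcurve of positive genus contains a component of positive genus, and by~\ref{U:many} more than $g$ teeth are attached to that component. If the subcurve has no marking of nonzero weight, it contains none of these teeth, so it meets the rest of the curve in more than $g$ nodes.

Thus $\iota$ factors through $W'$, and Propositions~\ref{prop:comb} and~\ref{prop:good} give
\begin{equation*}
\pi^\ast\delta=\iota^!\delta'=0.
\end{equation*}
By Proposition~\ref{prop:injective}, $\delta=0$. \qed

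\begin{thebibliography}{BHPSS}

\bibitem[BHPSS]{BHPSS} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt, and R.~Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. \textbf{230} (2023).

\bibitem[Beh]{Beh} K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997).

\bibitem[BF]{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997).

\bibitem[Ber]{Ber} A.~Bertram, \emph{Towards a Schubert calculus for maps from a Riemann surface to a Grassmannian}, Internat. J. Math. \textbf{5} (1994).

\bibitem[Bur]{Bur} A.~Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. \textbf{336} (2015).

\bibitem[CMW]{CMW} R.~Cavalieri, S.~Marcus, and J.~Wise, \emph{Polynomial families of tautological classes on $\mathcal M_{g,n}^{rt}$}, J. Pure Appl. Algebra \textbf{216} (2012).

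\bibitem[Cos]{Cos} K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. \textbf{164} (2006).

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[GP]{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).

\bibitem[GV]{GV} T.~Graber and R.~Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. \textbf{130} (2005).

\bibitem[GZ]{GZ} S.~Grushevsky and D.~Zakharov, \emph{The double ramification cycle and the theta divisor}, Proc. Amer. Math. Soc. \textbf{142} (2014).

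\bibitem[Hai]{Hai} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of moduli, Vol.~I, International Press, 2013.

\bibitem[HW]{HW} L.~Herr and J.~Wise, \emph{Costello's pushforward formula: errata and generalization}, arXiv:2103.10348.

\bibitem[Hol]{Hol} D.~Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, J. Inst. Math. Jussieu \textbf{20} (2021).

\bibitem[JPPZ]{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES \textbf{125} (2017).

\bibitem[Jou]{Jou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Algebraic $K$-theory I, Lecture Notes in Math., vol.~341, Springer, 1973.

\bibitem[KMM]{KMM} J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992).

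\bibitem[Li1]{Li1} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. \textbf{57} (2001).

\bibitem[Li2]{Li2} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002).

\bibitem[MW1]{MW1} S.~Marcus and J.~Wise, \emph{Stable maps to rational curves and the relative Jacobian}, arXiv:1310.5981.

\bibitem[MW2]{MW2} S.~Marcus and J.~Wise, \emph{Logarithmic compactification of the Abel--Jacobi section}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem[MO]{MO} A.~Marian and D.~Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. \textbf{136} (2007).

\bibitem[Vis]{Vis} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989).

\end{thebibliography}

\end{document}
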